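# Hardness and undecidability in the location of Ritz values of normal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cauchy's interlacing theorem describes the spectra of the compressions of a Hermitian matrix. We show that it has no effective analogue for normal matrices. Deciding whether given numbers are the eigenvalues of a compression of a given normal matrix is strongly NP-hard. The same question, asked up to a common multiplicity, is equivalent to the halting problem. The additive inequalities between eigenvalues and Ritz values of normal matrices do not follow from any recursively enumerable subfamily.

**AMS classification:** 15A18, 15A29, 15A60, 47A20, 03D35, 68Q17

**Keywords:** Ritz values; normal matrices; interlacing; inverse field of values problem; undecidability

## 1. Introduction

Let $A\in\mathbb C^{n\times n}$, and let $V\in\mathbb C^{n\times k}$ satisfy $V^*V=I_k$. The matrix $V^*AV$ is a *compression* of $A$, and the list $\mu=(\mu_1,\dots,\mu_k)$ of its eigenvalues is a *Ritz set* of $A$. The *inverse field of values problem* asks which lists are Ritz sets of a given matrix [4, 17]. For $k=1$ the answer is the numerical range $W(A)$. For Hermitian $A$ it is given by the Cauchy interlacing inequalities [7].

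Several cases are understood for normal $A$. When $k=n-1$, Malamud [12] showed that the condition is nonnegativity of the residues of a rational function with simple poles (see also [16]). Carden and Hansen [4] interpreted the case $n=3$ through isogonal conjugation. There are also results for Krylov subspaces [2, 14] and for scalar or normal compressions [9, 11], and there are general localization bounds [3]. Dela Rosa and Woerdeman [6] proposed the program of characterizing Ritz sets geometrically for every $k$. For $k=2$, and when no eigenvalue is interior to $W(A)$, they found the convex hull of the possible values of $\mu_2$ given $\mu_1$. They left the range $3\le k<n-1$ and the case of interior eigenvalues open.

Cauchy's criterion has three features that one would like to keep. It is quick to check. It does not change when every eigenvalue and every Ritz value is repeated $D$ times. Finally, it is an explicit family of additive inequalities
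$$\sum_{j=1}^k f(\mu_j)\le\sum_{i=1}^n g(\lambda_i), \tag{1}$$
where the $\lambda_i$ are the eigenvalues of $A$ and $f=g$ is nonnegative and monotone. The standard majorization relations for normal matrices also have the form (1), with $f=g$ nonnegative and convex, or with $f=g=\log^+(|z-z_0|/r)$.

We prove that none of the three features survives. Write $\mu^{(D)}$ for the list $\mu$ with each entry repeated $D$ times. Let $f,g$ be polynomials in $\operatorname{Re}z$ and $\operatorname{Im}z$ with rational coefficients. Call $(f,g)$ a *Ritz inequality* if (1) holds for every Ritz set of every normal matrix of norm at most $1$.

**Theorem 1.1.** *In (a) and (b), the input is a normal matrix $A$ and a list $\mu$, both with Gaussian rational entries.*

*(a) It is strongly NP-hard to decide whether $\mu$ is a Ritz set of $A$.*

*(b) It is undecidable whether $\mu^{(D)}$ is a Ritz set of $A\otimes I_D$ for some $D\ge1$. This problem is many-one equivalent to the halting problem.*

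*(c) For every recursively enumerable family of Ritz inequalities, there are lists $\lambda,\mu$ in the closed unit disc that satisfy all members of the family and violate another Ritz inequality. In particular, no algorithm decides whether a given pair $(f,g)$ is a Ritz inequality.*

*Parts (a) and (b) hold already for diagonal matrices with distinct Gaussian integer eigenvalues and $n=4k$.*

Extending the notation of [6], let $\mathcal B_A(\mu)$ be the set of numbers that can be appended to $\mu$ to give a Ritz set. If $n>2k$, this set is nonempty exactly when $\mu$ is a Ritz set: use Schur's theorem in one direction, and adjoin a unit vector orthogonal to the columns of $V$ and $AV$ in the other. Hence, unless P = NP, no polynomial-time rule lists generating points of $\operatorname{conv}\mathcal B_A(\mu)$ in general.

Part (a) uses only the NP-hardness of graph colouring. Parts (b) and (c) use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen [10]. The closest earlier work in spirit is by Collins and Dykema [5], who related Connes' embedding problem to a version of Horn's problem with matrix coefficients. Undecidability of nonlinear trace inequalities in several matrices is proved in [1]. Our problem has no matrix coefficients or products of traces, so everything must be encoded in the positions of two sets of points in the plane.

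The main technique is to place each Ritz value very near an eigenvalue $\lambda_a$. The trace of the compression, and the modulus of its characteristic polynomial near each $\lambda_a$, then force the existence of projections $P_a$ with
$$\sum_{a<b}w_aw_b\,\frac{\operatorname{Im}(\lambda_a-\lambda_b)\,\operatorname{Im}(\lambda_a\overline{\lambda_b})}{|\lambda_a-\lambda_b|^2}\operatorname{tr}(P_aP_b)$$
above a prescribed level, for weights $w_a$ of our choice. We arrange the points so that this single inequality forces a prescribed system of relations among unitary matrices.

## 2. Preliminaries

We write $\mathbf i$ for the imaginary unit and $\|X\|$ for the operator norm. Traces are normalized by the multiplicity $D$, whatever the size of the matrix:
$$\tau(X)=\frac{\operatorname{tr}X}{D},\qquad \|X\|_1=\tau\big((X^*X)^{1/2}\big),\qquad \|X\|_2=\tau(X^*X)^{1/2}.$$
For Hermitian $X$, let $K_l(X)$ be $1/D$ times the sum of its $lD$ largest eigenvalues. By Ky Fan's principle, $K_l(X)$ is the maximum of $\tau(PX)$ over orthogonal projections of rank $lD$. In particular, $|K_l(X)-K_l(Y)|\le\|X-Y\|_1$.

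Our construction has an input size $m\ge3$ and three small parameters
$$\epsilon=m^{-c_1},\qquad \sigma=\epsilon^{c_2},\qquad t=\sigma^{c_3}.$$
The symbols $O(x)$, $O_\epsilon(x)$ and $O_\sigma(x)$ denote quantities bounded by $m^cx$, $\epsilon^{-c}x$ and $\sigma^{-c}x$, respectively. For matrices the bound is in operator norm. Here $c$ is an absolute constant, independent of $D,c_1,c_2,c_3$. Only finitely many such estimates occur, and $c_1,c_2,c_3$ are fixed integers that are large compared with all their exponents.

**Lemma 2.1.** *Let $(\nu_1,\dots,\nu_k)$ be a Ritz set of $A$, and let $\mu_j\in\operatorname{conv}\{\nu_j,z_j,z_j'\}$ for each $j$. Then $\mu$ is a Ritz set of $A\oplus\operatorname{diag}(z_j)\oplus\operatorname{diag}(z_j')$.*

*Proof.* Take an upper triangular compression $B$ of $A$ with diagonal $\nu$. Put the convex weights into diagonal matrices $\Theta_1,\Theta_2,\Theta_3$ with sum $I$. Their square roots, stacked, form an isometry. It compresses $B\oplus\operatorname{diag}(z_j)\oplus\operatorname{diag}(z_j')$ to an upper triangular matrix with diagonal $\mu$. ∎

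**Lemma 2.2.** *For square matrices $Y,\Theta$ of the same size,*
$$\frac1D\log|\det(I+Y+\Theta)|\le\min\Big\{\|Y\|_1,\ \operatorname{Re}\tau(Y)+\tfrac12\|Y\|_2^2\Big\}+\|\Theta\|_1 .$$

*Proof.* Applying $\log s\le s-1$ to singular values bounds the left side by $\|I+Y\|_1-\tau(I)+\|\Theta\|_1$. The triangle inequality gives the first bound. The inequality $s-1\le(s^2-1)/2$ gives the second. ∎

## 3. Games and triangle systems

**Definition 3.1.** A *game* consists of a finite set $\mathcal V$, a partition of $\mathcal V$ into classes, and a set $\mathcal F\subseteq\mathcal V\times\mathcal V$ that contains every pair of distinct elements of one class. A *strategy of size $D$* is a family of positive semidefinite matrices $M_v\in\mathbb C^{D\times D}$, $v\in\mathcal V$, that sum to $I$ over each class. Its *loss* is $\sum_{(v,v')\in\mathcal F}\tau(M_vM_{v'})$.

If the loss is $0$, then $M_vM_{v'}=0$ on $\mathcal F$, and all $M_v$ are projections.

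**Theorem 3.2** ([10]; see also [15] and [13, Section 3]). *There is an algorithm that assigns a game to each Turing machine, with the following properties. If the machine halts, some strategy has loss $0$. If it does not halt, every strategy has loss at least $1/2$.*

The usual statement provides a synchronous nonlocal game that has a perfect finite-dimensional synchronous strategy in the first case, and quantum value at most $1/2$ in the second. To pass to the form above, let $\mathcal V$ be the set of question–answer pairs, with one class for each question. Put into $\mathcal F$ the rejected pairs whose questions are asked with positive probability, and the pairs of distinct answers to one question. Players who measure $M_v$ and $M_v^T$ on a maximally entangled state are rejected with probability at most the loss.

**Definition 3.3.** A *triangle system* consists of a graph on $\{1,\dots,m\}$ with edge set $E$, a set $T$ of its triangles, and labels $c_\pi\in\{2,-1\}$ for $\pi\in T$. A *$\delta$-solution of size $D$* assigns unitaries $U_{ij}=U_{ji}^*\in\mathbb C^{D\times D}$ to the edges so that
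$$\|U_\pi+U_\pi^*-c_\pi I\|_2\le\delta,\qquad U_\pi:=U_{ij}U_{jl}U_{li},$$
for every $\pi=\{i,j,l\}\in T$. The order of $i,j,l$ does not affect this condition.

The next proof uses the classical triangulation of the complex of a group presentation.

**Proposition 3.4.** *From a game one can compute in polynomial time a triangle system, with $m\ge|\mathcal V|$, such that for every $D$:*

*(i) a strategy of size $D$ and loss $0$ gives a $0$-solution of size $D$;*

*(ii) a $\delta$-solution of size $D$, with $\delta\le1$, gives a strategy of size $D$ and loss $O(\sqrt\delta)$.*

*Proof.* Introduce generators $g$ and $h_v$, $v\in\mathcal V$. Let $(v,v')$ range over $\mathcal F$, and $\mathcal C$ over the classes. Give the label $-1$ to the words
$$g,\qquad gh_v,\qquad gh_vh_{v'},$$
and the label $2$ to the words
$$gh_vg^{-1}h_v^{-1},\qquad h_vh_{v'}h_v^{-1}h_{v'}^{-1},\qquad g^{-1}\prod_{v\in\mathcal C}h_v .$$
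A word $\mathsf w$ stands for the relation $\mathsf w+\mathsf w^{-1}=-1$ in the first case, and $\mathsf w=1$ in the second.

Start with a vertex $o$, and attach at $o$ one cycle of length three for each generator. These cycles are not put into $T$. A word then traces a closed walk $o=i_0,i_1,\dots,i_L=o$. For each word add new vertices $o',j_0,\dots,j_{L-1}$, set $j_L=j_0$, and put into $T$ the triangles
$$\{i_r,i_{r+1},j_r\},\qquad\{j_r,i_{r+1},j_{r+1}\},\qquad\{o',j_r,j_{r+1}\}\qquad(0\le r<L).$$
The last triangle $\{o',j_{L-1},j_0\}$ receives the label of the word. All others receive the label $2$.

(i) Let $\omega=e^{2\pi\mathbf i/3}$. The unitaries $g=\omega I$ and $h_v=I+(\omega-1)M_v$ satisfy the relations. Put each generator on one edge of its cycle and $I$ on the other two. For each word set
$$U_{i_rj_r}=I,\qquad U_{j_ri_{r+1}}=U_{j_rj_{r+1}}=U_{i_ri_{r+1}},\qquad U_{o'j_r}=U_{i_0i_1}\cdots U_{i_{r-1}i_r}\qquad(0\le r<L).$$
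The product around the last triangle is the value of the word. The product around every other triangle is $I$.

(ii) Write $X\approx Y$ if $\|X-Y\|_2=O(\sqrt\delta)$. Define each generator as the product around its cycle. If $c_\pi=2$, then $\|U_\pi-I\|_2^2=\tau(2I-U_\pi-U_\pi^*)\le\delta$. Hence
$$U_{j_rj_{r+1}}\approx U_{j_ri_r}U_{i_ri_{r+1}}U_{i_{r+1}j_{r+1}}\quad(r<L),\qquad U_{o'j_{r+1}}\approx U_{o'j_r}U_{j_rj_{r+1}}\quad(r<L-1).$$
So the product around the last triangle is approximately a unitary conjugate of the word, and all relations hold with $\approx$ in place of equality.

Put $p_v=(2I-h_v-h_v^{-1})/3\succeq0$. We claim that, for all $v\in\mathcal V$ and $(v,v')\in\mathcal F$,
$$h_v\approx I+(g-I)p_v,\qquad p_vp_{v'}\approx0,\qquad p_vh_{v'}\approx p_v. \tag{2}$$
In a scalar solution of the relations among $g,h_v,h_{v'}$, the number $g$ is a primitive cube root of unity. The numbers $h_v,h_{v'}$ lie in $\{1,g\}$ and are not both $g$. So (2) is exact for scalars. The algebra defined by these relations is commutative and semisimple, because its commuting generators $g,gh_v,gh_{v'}$ satisfy $x^2+x+1=0$. Thus each difference in (2) is a fixed finite linear combination of relations, multiplied on both sides by words. This proves (2).

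Let $S=\sum_{v\in\mathcal C}p_v$. By (2) and induction on the number of factors,
$$g\approx\prod_{v\in\mathcal C}h_v\approx I+(g-I)S.$$
Since $(g-I)^*(g-I)\approx3I$, we get $S\approx I$. Let $R=\max(S,1)^{-1/2}$, defined by functional calculus. Put $M_v=Rp_vR$, and add $I-\min(S,1)$ to one $M_v$ in the class. This gives a strategy with $M_v\approx p_v$. By (2), its loss is $O(\sqrt\delta)$. ∎

## 4. The eigenvalues and the Ritz values

Fix a triangle system, and call the elements of $E\cup T$ *cliques*. For an edge $\pi$ put $\theta^\pi=(1,-1)$. For $\pi\in T$, let $\theta^\pi$ be the decreasing list of roots of $x^3-3x-c_\pi$. In both cases
$$\sum_l\theta_l^\pi=0,\qquad \sum_l(\theta_l^\pi)^2=2\binom{|\pi|}{2}. \tag{3}$$

Let $X=[X_{ij}]_{i,j=1}^m$ be Hermitian with $D\times D$ blocks, and let $X[\pi]$ be its principal block submatrix on $\pi$. Let $e_\pi(X)$ be $D^{-1/2}$ times the Euclidean distance between the eigenvalue list of $X[\pi]$ and $(\theta^\pi)^{(D)}$, both in decreasing order. By the Hoffman–Wielandt inequality, $|e_\pi(X)-e_\pi(Y)|\le\|X[\pi]-Y[\pi]\|_2$.

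**Lemma 4.1.** *Let $U$ have unitary blocks $U_{ij}=U_{ji}^*$ on the edges and zero blocks elsewhere. If $U$ is a $0$-solution, then $e_\pi(U)=0$ for every clique. If $e_\pi(U)\le\delta$ for every $\pi\in T$, then $U$ is a $9\delta$-solution.*

*Proof.* For an edge, $e_\pi(U)=0$ always. For a triangle, $U[\pi]=C+C^*$, where $C$ is the block cyclic shift with entries $U_{ij},U_{jl},U_{li}$. Then $U[\pi]^3-3U[\pi]=C^3+C^{*3}$ is a direct sum of three unitary conjugates of $U_\pi+U_\pi^*$. The second claim follows because $x^3-3x-c_\pi$ is $9$-Lipschitz on $[-2,2]$.

The unitary $C$ is similar to $\omega C$, so its eigenvalues come in triples $z,\omega z,\omega^2z$. Each triple contributes the three roots of $x^3-3x-(z^3+\bar z^3)$ to the spectrum of $U[\pi]$. This gives the first claim. ∎

We now attach to each clique a point $\zeta_\pi$ of the plane. Put $u_i=1+i/m$ for $0\le i\le m$. Let $\chi_\pi$ be the monic cubic with roots $u_i$, $i\in\pi$, together with $u_0$ if $\pi$ is an edge. For $0<\beta\le10^{-3}$ define
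$$q(u)=(u-1)^2+1+\beta u^3,\qquad d_i^\pi=\frac{q(u_i)}{q(u_i)-\beta\chi_\pi(u_i)}\quad(1\le i\le m).$$
Then $1/2\le d_i^\pi\le2$, and $d_i^\pi=1$ exactly when $i\in\pi$.

For distinct $i,j\notin\pi$, the equation $d_i^\pi=d_j^\pi$ reads $\chi_\pi(u_i)q(u_j)=\chi_\pi(u_j)q(u_i)$. It holds for at most one $\beta$, since $((u-1)^2+1)/u^3$ is strictly decreasing. So we can choose an integer $1/\beta\in[10^3,10^3+m^5]$ such that, for $i\ne j$,
$$d_i^\pi=d_j^\pi\iff i,j\in\pi. \tag{4}$$
The $d_i^\pi$ are rationals with denominators $O(1)$. Hence distinct values differ by at least $m^{-c}$.

The polynomial $q-\beta\chi_\pi$ is quadratic. By Rouché's theorem,
$$q(u)-\beta\chi_\pi(u)=b_\pi(u-\zeta_\pi)(u-\overline{\zeta_\pi}),\qquad 1\le b_\pi\le2,\quad|\zeta_\pi-(1+\mathbf i)|<\tfrac1{10}. \tag{5}$$
Put $\rho_\pi=b_\pi\operatorname{Im}\zeta_\pi$. If $\zeta_\pi=\zeta_{\pi'}$, then the vectors $d^\pi$ and $d^{\pi'}$ are proportional, so $\pi=\pi'$ by (4). Since $\operatorname{Re}\zeta_\pi$ and $|\zeta_\pi|^2$ are rationals with denominators $O(1)$, the points $\zeta_\pi$ are $m^{-c}$-separated.

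Let $\Delta_\pi=\operatorname{diag}(d_i^\pi)\otimes I_D$. By (4), a perturbation of $\Delta_\pi$ with zero diagonal blocks moves the eigenvalues to first order only through the clique $\pi$. The next lemma makes this precise.

**Lemma 4.2.** *Let $H$ be Hermitian with zero diagonal blocks. Then $\Delta_\pi^{1/2}(I+H)\Delta_\pi^{1/2}$ is unitarily similar to $\Delta_\pi+H[\pi]+R$, where $H[\pi]$ is extended by zero blocks and*
$$\|R\|=O(\|H\|^2),\qquad\|R\|_1=O(\|H\|_2^2).$$

*Proof.* Let $G=\Delta_\pi^{1/2}H\Delta_\pi^{1/2}$. Define $S_{ij}=G_{ij}/(d_i^\pi-d_j^\pi)$ when the denominator is nonzero, and $S_{ij}=0$ otherwise. Then $S^*=-S$, and $[S,\Delta_\pi]=H[\pi]-G$ by (4). Taylor's formula gives $e^S(\Delta_\pi+G)e^{-S}=\Delta_\pi+H[\pi]+R$ with
$$R=\int_0^1e^{sS}\big([S,G]+(1-s)[S,H[\pi]-G]\big)e^{-sS}\,ds .$$
Both bounds follow. ∎

Let $n_\pi$ be the number of indices with $d_i^\pi>1$. Let $\xi_1^\pi\ge\dots\ge\xi_m^\pi$ list the numbers $d_i^\pi$, $i\notin\pi$, together with the numbers $1+\epsilon\theta_l^\pi$. As $\epsilon$ is small, $\xi^\pi_{n_\pi+l}=1+\epsilon\theta_l^\pi$.

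Put $w_i=q(u_i)/u_i$, which lies in $[0.8,\,1.1]$. Let $\alpha_\pi=1/(4m)$ for $\pi\in T$. Define $\alpha_\pi\ge1/4$ on the edges by requiring
$$\sum_{\pi\supseteq\{i,j\}}\alpha_\pi=w_iw_j\qquad(\{i,j\}\in E). \tag{6}$$

A *site* is a vertex $i$ or a *probe* $(\pi,l)$, where $\pi$ is a clique, $1\le l<|\pi|$ and $\theta_l^\pi>\theta_{l+1}^\pi$. Each site $a$ has a position $\lambda_a=x_a+\mathbf iy_a$, a multiplicity $s_a$ and a weight $w_a$:

| site $a$ | $\lambda_a$ | $s_a$ | $w_a$ |
|---|---|---|---|
| vertex $i$ | $u_i+\mathbf i\sigma(1+u_i)$ | $1$ | $w_i$ |
| probe $(\pi,l)$ | $\zeta_\pi+l\epsilon^2$ | $n_\pi+l$ | $\sigma^2\epsilon\,\alpha_\pi(\theta_l^\pi-\theta_{l+1}^\pi)/(\rho_\pi\operatorname{Im}\zeta_\pi)$ |

For distinct sites define real numbers $r_{ab},\kappa_{ab}$ by
$$\frac{\lambda_b}{\lambda_a-\lambda_b}=r_{ab}-\mathbf i\kappa_{ab},\qquad\text{so that}\qquad\kappa_{ab}=\frac{\operatorname{Im}(\lambda_a\overline{\lambda_b})}{|\lambda_a-\lambda_b|^2}.$$
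For a vertex $i$ and a probe $a=(\pi,l)$ put
$$\phi_{i1}=\epsilon^2\sum_{j:\{i,j\}\in E}w_j\kappa_{ij},\qquad\phi_{aj}=\rho_\pi\xi_j^\pi-\epsilon^{3/2}\quad(1\le j\le s_a).$$
Let $k=\sum_as_a$ and $\eta=t\sigma^{3/2}$. Our normal matrix, of size $4k$, is
$$A_0=\Big(\bigoplus_a\lambda_aI_{s_a}\Big)\oplus0_k\oplus\mathbf i\eta I_k\oplus(-\mathbf i\eta)I_k .$$
Our list $\mu_0$ consists of the $k$ numbers
$$\mu_{aj}=\lambda_a\big(1-tw_a-\mathbf it^2w_a\phi_{aj}\big),\qquad1\le j\le s_a. \tag{7}$$
We write $\Lambda=\bigoplus_a\lambda_aI_{s_aD}$. The construction has the following properties.

- **(A1)** We have $1\le|\lambda_a|\le3$, $x_a\ge1/2$, $y_a>0$, and $|\lambda_a-\lambda_b|\ge\epsilon^2$ for $a\ne b$. The numbers $k,w_a,\phi_{aj}$ are $O(1)$, and $1/w_a=O_\sigma(1)$. Probes have weight $O(\sigma^2)$, and $\sum_aw_ay_a=O(\sigma)$.
- **(A2)** Both $\kappa_{ab}$ and $x_ar_{ab}+y_a\kappa_{ab}$ are antisymmetric in $a,b$. The latter is the real part of $\lambda_a\lambda_b/(\lambda_a-\lambda_b)$.
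- **(A3)** For distinct vertices, $(y_i-y_j)\kappa_{ij}=-\sigma^2/(1+\sigma^2)$.
- **(A4)** For a probe $a=(\pi,l)$ and a vertex $i$, we have $w_i\kappa_{ai}=\rho_\pi d_i^\pi+O(\epsilon^2)$. Indeed, by (5) the error vanishes if $\lambda_a,\lambda_i$ are replaced by $\zeta_\pi,u_i$.

## 5. From a solution to a Ritz set

**Lemma 5.1.** *Suppose there is a $0$-solution of size $D$. Then there are isometries $R_a$, with $s_aD$ columns and a common target space, such that for every site*
$$Y_a:=\sum_{b\ne a}w_b\kappa_{ab}R_a^*R_bR_b^*R_a=(1+\epsilon^2)^2\operatorname{diag}_j(\phi_{aj})\otimes I_D+O_\epsilon(\sigma^2).$$

*Proof.* The terms in which $b$ is a probe are $O_\epsilon(\sigma^2)$ for any choice of isometries. We make the remaining terms exact.

Let $U$ be the block matrix of the solution, and put $H=\epsilon(1+\epsilon^2)U$. Since $I+H$ is positive definite, there are isometries $R_1,\dots,R_m$ with $[R_i^*R_j]=I+H$. They give the required value at each vertex.

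For a probe $a=(\pi,l)$ consider $G_a=\sum_iw_i\kappa_{ai}R_iR_i^*$. The nonzero eigenvalues of $\sum_id_i^\pi R_iR_i^*$ are those of $\Delta_\pi^{1/2}(I+H)\Delta_\pi^{1/2}$. By (A4) and Lemmas 4.1 and 4.2, the $s_aD$ largest eigenvalues of $G_a$ are $\rho_\pi\xi_j^\pi+O(\epsilon^2)$, with $D$ of them for each $j\le s_a$. They exceed the positive numbers $(1+\epsilon^2)^2\phi_{aj}$.

Enlarge the space, extending $G_a$ by zero. Rotate each of the corresponding orthonormal eigenvectors towards its own new coordinate direction, until its Rayleigh quotient equals $(1+\epsilon^2)^2\phi_{aj}$. Take the resulting vectors as the columns of $R_a$. Then $R_a^*G_aR_a$ is the required diagonal matrix. ∎

**Proposition 5.2.** *Suppose there is a $0$-solution of size $D$. Let the diagonal matrix $A$ and the list $\mu$ differ from $A_0$ and $\mu_0$ by at most $t^3$ in each entry. Then $\mu^{(D)}$ is a Ritz set of $A\otimes I_D$.*

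*Proof.* We first produce Ritz values slightly farther from the origin than required, and then apply Lemma 2.1.

Let $t_0=t/(1+\epsilon^2)$ and $\gamma_a=\sum_{b\ne a}w_b|r_{ab}|$. With the isometries of Lemma 5.1, define
$$N=t_0\big[\sqrt{w_aw_b}\,R_a^*R_b\big]_{a,b}+t_0^2\bigoplus_aw_a\Big(\gamma_aI+\sum_{b\ne a}w_br_{ab}R_a^*R_bR_b^*R_a\Big).$$
Both summands are positive semidefinite, and $N=O_\sigma(t)$. Consider the part of $A\otimes I_D$ that approximates $\Lambda\oplus0$. Let $B$ be its compression by the isometry with blocks $(I-N)^{1/2}$ and $N^{1/2}$. Then $B$ is similar to $\Lambda+G+O(t^3)$, where $G=-N\Lambda$.

We use the usual second-order block diagonalization. Let the superscript $\mathrm d$ denote the block diagonal part. Define $S=I+S'+S''$, where $S',S''$ have zero diagonal blocks and
$$S'_{ab}=\frac{G_{ab}}{\lambda_b-\lambda_a},\qquad S''_{ab}=\frac{(GS'-S'G^{\mathrm d})_{ab}}{\lambda_b-\lambda_a}\qquad(a\ne b).$$
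Multiplying out gives
$$S^{-1}(\Lambda+G)S=\Lambda+G^{\mathrm d}+(GS')^{\mathrm d}+O_\sigma(t^3).$$
The block of the main term at $a$ is
$$\lambda_a\Big(I-N_{aa}+\sum_{b\ne a}\frac{\lambda_b}{\lambda_a-\lambda_b}N_{ab}N_{ba}\Big)=\lambda_a\big((1-t_0w_a-t_0^2w_a\gamma_a)I-\mathbf it_0^2w_aY_a\big).$$
By Lemma 5.1, this block is within $O_\epsilon(t^2w_a\sigma^2)$ of the diagonal matrix whose entries are
$$\nu_{aj}=\lambda_a\big(1-t_0w_a-t_0^2w_a\gamma_a-\mathbf it^2w_a\phi_{aj}\big),$$
each repeated $D$ times. The remaining error $O_\sigma(t^3)$ is smaller than $t^2w_a\sigma^2$ for every $a$.

Comparing smallest singular values, we see that the spectrum of $B$ lies in the union of discs with centres $\nu_{aj}$ and radii $O_\epsilon(t^2w_a\sigma^2)$. This remains true while the errors are scaled down to zero. So each component of the union contains $D$ eigenvalues for each of its centres. Discs belonging to different sites are disjoint, and there are only $k$ discs. Hence the eigenvalues of $B$ can be matched to the entries $\nu_{aj}$, repeated $D$ times, with error $O_\epsilon(t^2w_a\sigma^2)$.

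Let $\nu$ be an eigenvalue matched to $(a,j)$, and let $z$ be the corresponding entry of $\mu$. By (7),
$$\nu-z=\lambda_aw_a\big(t-t_0-t_0^2\gamma_a+O_\epsilon(t^2\sigma^2)\big),\qquad z=\lambda_a(1-tw_a)+O(t^2).$$
The real number $t-t_0-t_0^2\gamma_a$ is at least $t\epsilon^2/2$. So the ray from $\nu$ through $z$ has direction $-\lambda_a(1+O_\epsilon(t\sigma^2))$. Beyond $z$, it crosses the imaginary axis with bounded slope at a point of modulus $O_\epsilon(t\sigma^2)\le\eta/2$. It therefore meets every segment whose endpoints are within $t^3$ of $\mathbf i\eta$ and $-\mathbf i\eta$. Lemma 2.1, applied with the last $2kD$ diagonal entries of $A\otimes I_D$, finishes the proof. ∎

## 6. From a Ritz set to an approximate solution

For orthogonal projections $P_a$ of rank $s_aD$ on a common space, put
$$\Psi=\sum_{a\ne b}w_aw_by_a\kappa_{ab}\,\tau(P_aP_b)=\sum_{a<b}w_aw_b(y_a-y_b)\kappa_{ab}\,\tau(P_aP_b).$$
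The two sums agree by (A2). Put also $\Psi_0=\sum_{a,j}w_ay_a\phi_{aj}$.

**Proposition 6.1.** *Let $B$ be a compression of $A_0\otimes I_D$ of size $kD$. Suppose that $\|B-\widetilde B\|_1\le t^9$ for some matrix $\widetilde B$ with spectrum $\mu_0^{(D)}$. Then there are projections $P_a$ as above with*
$$\Psi\ge\Psi_0-\sigma^2\epsilon^3. \tag{8}$$

*Proof.* Write $\mathbf A=A_0\otimes I_D$ and $B=V^*\mathbf AV$, and let $[V\ V_\perp]$ be unitary. For each eigenvalue $\lambda$ of $A_0$, let $N_\lambda$ be the compression by $V_\perp$ of the corresponding spectral projection of $\mathbf A$. Write $N_a=N_{\lambda_a}$. Then
$$N_\lambda\succeq0,\qquad\sum_\lambda N_\lambda=I,\qquad\tau(N_\lambda)\le k,\qquad\operatorname{rank}N_a\le s_aD.$$
Choose a projection $P_a$ of rank $s_aD$ whose range contains that of $N_a$. Put
$$X_a=\frac{N_a+t^3P_a}{tw_a},\qquad L_a=\frac1D\log\det\big(X_a|_{\operatorname{ran}P_a}\big).$$
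Since $x-1-\log x\ge(\sqrt x-1)^2$ for $x>0$, we have
$$\tau(X_a)-s_a-L_a\ge\|X_a^{1/2}-P_a\|_2^2. \tag{9}$$

**Step 1: the trace.** Take real parts in $\tau(\mathbf A)-\tau(B)=\sum_\lambda\lambda\,\tau(N_\lambda)$. The eigenvalues $0,\pm\mathbf i\eta$ drop out, and (7) gives
$$\sum_ax_a\tau(N_a)=t\sum_ax_aw_as_a-t^2\Psi_0+O(t^9).$$
Hence $\tau(N_a)=O(t)$ for every site, and
$$\sum_ax_aw_a\big(\tau(X_a)-s_a\big)=-t\Psi_0+O(t^2). \tag{10}$$

**Step 2: the determinant.** Fix a site $a$. Let $z=\lambda_a(1+t^3)$ and $C=zI-\mathbf A$, so that $\|C^{-1}\|\le t^{-3}$. Then
$$F:=zV_\perp^*C^{-1}V_\perp=I+t^{-3}N_a+Z_a,\qquad Z_a=\sum_{\lambda\ne\lambda_a}\frac{\lambda}{z-\lambda}N_\lambda .$$
We have the factorization
$$\begin{bmatrix}C&V_\perp\\V_\perp^*&0\end{bmatrix}=\begin{bmatrix}C&0\\V_\perp^*&-z^{-1}I\end{bmatrix}\begin{bmatrix}I&0\\0&F\end{bmatrix}\begin{bmatrix}I&C^{-1}V_\perp\\0&I\end{bmatrix}.$$
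The inverses of the outer factors have norm $O(t^{-3})$. If we add $V(B-\widetilde B)V^*$ to the corner $C$ on the left, the determinant becomes $\pm\det(zI-\widetilde B)$. Therefore
$$\frac{|\det(zI-\widetilde B)|}{|\det(zI-\Lambda)|}=\Big|1+\frac{\eta^2}{z^2}\Big|^{kD}\,\big|\det\big((I\oplus F)+\Theta\big)\big|,\qquad\|\Theta\|_1=O(t^3). \tag{11}$$
By (7), the logarithm of the left side, divided by $D$, is
$$\sum_{b,j}\log\Big|1+\frac{\lambda_b}{z-\lambda_b}\,tw_b(1+\mathbf it\phi_{bj})\Big|=s_a\log\frac{w_a}{t^2}+t\sum_{b\ne a}r_{ab}w_bs_b+O_\sigma(t^2).$$
On the right side write $F=Q_a^{-1}(I+Q_aZ_a)$, where $Q_a=(I+t^{-3}N_a)^{-1}$ is a contraction. Note that $\frac1D\log\det Q_a^{-1}=s_a\log(w_a/t^2)+L_a$. Factor out $I\oplus Q_a^{-1}$ in (11) and apply Lemma 2.2. This gives
$$t\sum_{b\ne a}r_{ab}w_bs_b\le L_a+\min\Big\{\|Z_a\|_1,\ \operatorname{Re}\tau(Q_aZ_a)+\tfrac12\|Z_a\|_2^2\Big\}+O_\sigma(t^2). \tag{12}$$

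**Step 3: $N_a$ is close to $tw_aP_a$.** Step 1 and $\eta\le t$ give $\|Z_a\|_1=O_\sigma(t)$. So $L_a\ge-O_\sigma(t)$ by (12). Sum (9) with weights $x_aw_a$ and use (10). It follows that, for every site,
$$\|X_a^{1/2}-P_a\|_2^2=O_\sigma(t). \tag{13}$$
We claim that
$$\|N_a-tw_aP_a\|_1=O_\sigma(t^{3/2}),\qquad\|N_a\|_2=O_\sigma(t),\qquad\|Q_a-(I-P_a)\|_2=O_\sigma(t^{1/2}). \tag{14}$$
The first bound follows from (13) and the Cauchy–Schwarz inequality. For the others, let $x$ be an eigenvalue of $X_a$ on $\operatorname{ran}P_a$.

The corresponding eigenvalue of $N_a$ is at most $\min\{1,tw_ax\}$. Its square is at most $16t^2w_a^2$ if $x\le4$, and at most $tw_ax\le4tw_a(\sqrt x-1)^2$ if $x>4$. With (13), this gives the second bound.

The corresponding eigenvalue of $Q_a$ is $t^2/(w_ax)\le1$. It is $O_\sigma(t^2)$ unless $x<1/4$, and by (13) only $O_\sigma(t)D$ eigenvalues satisfy $x<1/4$. Since $Q_a=I$ on $\ker P_a$, this gives the third bound.

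**Step 4: conclusion.** By (14), $\|Z_a\|_2=O_\sigma(t)$, and so
$$\tau(Q_aZ_a)=\tau\big((I-P_a)Z_a\big)+O_\sigma(t^{3/2}).$$
The numbers $\tau((I-P_a)N_\lambda)$ lie in $[0,k]$. For $\lambda=\pm\mathbf i\eta$, the real part of $\lambda/(z-\lambda)$ is $O(\eta y_a+\eta^2)$. Using (14) again,
$$\operatorname{Re}\tau(Q_aZ_a)=t\sum_{b\ne a}r_{ab}w_b\big(s_b-\tau(P_aP_b)\big)+O(\eta y_a)+O_\sigma(t^{3/2}).$$
Now (9) and (12) give
$$\tau(X_a)-s_a\ge L_a\ge t\sum_{b\ne a}r_{ab}w_b\,\tau(P_aP_b)-O(\eta y_a)-O_\sigma(t^{3/2}).$$
Multiply by $x_aw_a$ and sum over $a$. By (A2), the double sum on the right equals $-t\Psi$. By (10) and (A1),
$$-t\Psi_0\ge-t\Psi-O(\eta\sigma)-O_\sigma(t^{3/2}).$$
Thus $\Psi\ge\Psi_0-O(\sigma^{5/2})-O_\sigma(t^{1/2})$, which implies (8). ∎

**Proposition 6.2.** *If projections $P_a$ of rank $s_aD$ satisfy (8), then the triangle system has an $O(\epsilon^{1/4})$-solution of size $D$.*

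*Proof.* For each vertex write $P_i=R_iR_i^*$ with $R_i$ an isometry. Define $H=\epsilon X$ by $[R_i^*R_j]=I+H$. The diagonal blocks of $H$ vanish, and $\tau(P_iP_j)=\epsilon^2\|X_{ij}\|_2^2$ for $i\ne j$. We split $\Psi-\Psi_0$ into three parts.

*Pairs of probes* contribute $O_\epsilon(\sigma^4)$.

*Pairs of vertices*, together with the vertex terms of $-\Psi_0$, contribute by (A3)
$$-\sigma^2\epsilon^2\Big(\sum_{i<j}w_iw_j\|X_{ij}\|_2^2-\sum_{\{i,j\}\in E}w_iw_j\Big)+O(\sigma^4). \tag{15}$$

*A probe $a=(\pi,l)$ paired with the vertices* is estimated as follows. Ky Fan's principle and Lemma 4.2 give
$$\tau\Big(P_a\sum_id_i^\pi P_i\Big)\le K_{s_a}\big(\Delta_\pi+H[\pi]\big)+O(\|H\|_2^2).$$
Choose $\gamma=m^{-c}$ with $|d_i^\pi-1|\ge\gamma$ for all $i\notin\pi$. Truncating the eigenvalues of $H[\pi]$ to $[-\gamma,\gamma]$ changes it by at most $\|H\|_2^2/\gamma$ in $\|\cdot\|_1$. After truncation, the eigenvalues from the clique lie between the $d_i^\pi<1$ and the $d_i^\pi>1$. Therefore
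$$\tau\Big(P_a\sum_id_i^\pi P_i\Big)\le\sum_{d_i^\pi>1}d_i^\pi+l+K_l(H[\pi])+O(\|H\|_2^2).$$
On the other hand,
$$\sum_j\phi_{aj}=\rho_\pi\Big(\sum_{d_i^\pi>1}d_i^\pi+l+\epsilon\sum_{j\le l}\theta_j^\pi\Big)+O(\epsilon^{3/2}).$$
Use (A4), the equality $y_a=\operatorname{Im}\zeta_\pi$ and the bound $y_i\le3\sigma$. These pairs, together with the terms of $-\Psi_0$ at $a$, then contribute at most
$$\sigma^2\epsilon^2\alpha_\pi(\theta_l^\pi-\theta_{l+1}^\pi)\Big(K_l(X[\pi])-\sum_{j\le l}\theta_j^\pi+O\big(\epsilon^{1/2}+\epsilon\|X\|_2^2\big)\Big). \tag{16}$$

Since $\tau(X[\pi])=0$, summation by parts and (3) give
$$\begin{aligned}\sum_{l<|\pi|}(\theta_l^\pi-\theta_{l+1}^\pi)\Big(K_l(X[\pi])-\sum_{j\le l}\theta_j^\pi\Big)&=\frac12\Big(\|X[\pi]\|_2^2-\sum_l(\theta_l^\pi)^2-e_\pi(X)^2\Big)\\&=\sum_{\substack{i<j\\ i,j\in\pi}}\big(\|X_{ij}\|_2^2-1\big)-\frac12e_\pi(X)^2.\end{aligned}$$
Add (15) and all the terms (16). By (6), the terms $\|X_{ij}\|_2^2-1$ cancel on every edge. So (8) implies
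$$J:=\sum_{\substack{i<j\\\{i,j\}\notin E}}w_iw_j\|X_{ij}\|_2^2+\frac12\sum_\pi\alpha_\pi e_\pi(X)^2=O\big(\epsilon^{1/2}+\epsilon\|X\|_2^2\big).$$
For an edge $\pi$ we have $\|X[\pi]\|_2\le\sqrt2+e_\pi(X)$. Hence $\|X\|_2^2=O(1+J)$. As $\epsilon$ is small, $J=O(\epsilon^{1/2})$, and $e_\pi(X)=O(\epsilon^{1/4})$ for every clique.

For an edge $\pi=\{i,j\}$ with $i<j$, let $U_{ij}=U_{ji}^*$ be a unitary polar factor of $X_{ij}$. The eigenvalues of $X[\pi]$ are the singular values of $X_{ij}$ and their negatives. So $\|X[\pi]-U[\pi]\|_2=e_\pi(X)=O(\epsilon^{1/4})$. It follows that $e_\pi(U)=O(\epsilon^{1/4})$ for every $\pi\in T$, and Lemma 4.1 applies. ∎

## 7. Proof of the main result

All three parts come from one reduction.

**Proposition 7.1.** *From a game one can compute in polynomial time a diagonal matrix $A\in\mathbb C^{4k\times4k}$ with distinct Gaussian integer entries, and a list $\mu$ of $k$ Gaussian integers. All entries are bounded by a polynomial in $k$, and the following hold for every $D$.*

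*(i) If the game has a strategy of size $D$ and loss $0$, then $\mu^{(D)}$ is a Ritz set of $A\otimes I_D$.*

*(ii) If a compression $B$ of $A\otimes I_D$ and a matrix $\widetilde B$ with spectrum $\mu^{(D)}$ satisfy $\|B-\widetilde B\|_1\le1$, then the game has a strategy of size $D$ and loss less than $1/9$.*

*Proof.* Form the triangle system of Proposition 3.4 and the pair $(A_0,\mu_0)$ of Section 4. Multiply all entries by $t^{-10}$, and move each by $O(1)$ to obtain distinct Gaussian integers. This takes polynomial time, since $1/t$ is a fixed power of $m$ and the formulas involve only roots of quadratics and of two fixed cubics. The bound on the entries holds because $m\le k$.

Part (i) follows from Propositions 3.4(i) and 5.2.

For (ii), multiply by $t^{10}$. Replace $B$ by the compression of $A_0\otimes I_D$ to the same subspace. Change the diagonal of a Schur form of $\widetilde B$ so that its spectrum is $\mu_0^{(D)}$. The resulting matrices are at distance $O(t^{10})\le t^9$ in $\|\cdot\|_1$. Propositions 6.1, 6.2 and 3.4(ii) give a strategy of loss $O(\epsilon^{1/8})<1/9$. ∎

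*Proof of Theorem 1.1.* (a) Given a graph, form a game with one class for each vertex, whose elements are the three colours. Forbid equal colours at adjacent vertices and distinct colours at one vertex. A proper colouring is a strategy of size $1$ and loss $0$. Conversely, in a strategy of size $1$, each class has an element with $M_v\ge1/3$. If the loss is less than $1/9$, these elements form a proper colouring. By Proposition 7.1 with $D=1$, the graph is $3$-colourable exactly when $\mu$ is a Ritz set of $A$. The entries are polynomially bounded, so the hardness is strong.

(b) Apply Proposition 7.1 to the games of Theorem 3.2. The machine halts exactly when $\mu^{(D)}$ is a Ritz set of $A\otimes I_D$ for some $D$. For the converse reduction, each fixed $D$ gives a system of real polynomial equations, which is decidable by Tarski's theorem. So the positive instances are recursively enumerable.

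(c) Let $(A,\mu)$ be the pair assigned to a machine in (b), divided by an integer so that all entries lie in the unit disc. If the machine halts, this pair satisfies every Ritz inequality, because (1) is unchanged by repetition. We prove the converse.

Suppose that $(A,\mu)$ satisfies every Ritz inequality. To a normal contraction and one of its Ritz sets, assign the pair of their counting measures on the closed disc. These pairs are closed under addition, by direct sums. Dividing them by positive integers and taking the weak-$*$ closure therefore gives a convex cone.

The pair of measures of $(A,\mu)$ lies in this cone. Otherwise the Hahn–Banach theorem would give continuous $f,g$ for which (1) is always valid but fails for $(A,\mu)$. Approximating $f$ from below and $g$ from above by rational polynomials would give a violated Ritz inequality.

Thus there is a sequence of normal contractions $A'$, compressions $B'$ of $A'$, and integers $D$ along which the counting measures, divided by $D$, converge to those of $A$ and $\mu$. Both limits have finite support. So all but $o(D)$ of the eigenvalues of $A'$ and $A\otimes I_D$ can be matched within $o(1)$. The same holds for $B'$ and $\mu^{(D)}$.

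Pad $A'$ and $A\otimes I_D$ with $o(D)$ zero rows and columns and change the basis unitarily, so that they differ by $o(1)$ in $\|\cdot\|_1$. By dropping Schur vectors of $B'$, or adjoining padding coordinates of $A'$, we may assume that $B'$ has size exactly $kD$. A unitary that differs from $I$ by rank $o(D)$ maps the subspace of $B'$ into the original space of $A\otimes I_D$. The compression $B$ of $A\otimes I_D$ to the image satisfies $\|B-B'\|_1=o(1)$. Changing the diagonal of a Schur form of $B'$ gives a matrix $\widetilde B$ with spectrum $\mu^{(D)}$ and $\|B'-\widetilde B\|_1=o(1)$. After undoing the scaling, Proposition 7.1(ii) applies far enough along the sequence. By Theorem 3.2, the machine halts.

Now suppose that some recursively enumerable family of Ritz inequalities implied all the others. Then a machine would run forever exactly when its pair violated a member of the family. The non-halting machines would be recursively enumerable, which is false. ∎

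## 8. Concluding remarks

By Theorem 1.1(b), the least $D$ for which $\mu^{(D)}$ is a Ritz set of $A\otimes I_D$, when there is one, is not bounded by any computable function of the input. For Hermitian matrices it is always $1$.

The theorem concerns normal matrices as a class, and it leaves room for characterizations under further hypotheses. For fixed $k$, the problem is a system of boundedly many quadratic equations, so it can be solved in polynomial time [8]. Our construction says nothing about fixed codimension $n-k\ge2$. It also uses eigenvalues in the interior of $W(A)$. We do not know whether the theorem holds when all eigenvalues lie on $\partial W(A)$, as in the main result of [6], or for unitary matrices. Finally, the problem in Theorem 1.1(a) belongs to the existential theory of the reals, and we do not know whether it is complete for that class.
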